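\documentclass[11pt,reqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{{\rm pa}}
\newcommand{\an}{{\rm an}}
\newcommand{\An}{{\rm An}}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bC}{\boldsymbol C}

\title{A short proof of the Weibull limit theorem for\\ recursive max-linear models with propagating noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

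\begin{abstract}
The coefficients of a recursive max-linear model with propagating noise can be estimated by the smallest observed ratios of node variables. For noise that is regularly varying at its left endpoint, Buck and Kl\"uppelberg showed that these estimators are asymptotically independent and Weibull distributed. We give a short and elementary proof. Switching off the noise along one critical path yields a two-sided pathwise bound for the ratio of its end nodes. This bound determines the distribution of the ratio at its left endpoint, and it identifies the constant in the limit law as the mass of an atom. We need neither a decomposition according to the maximizing path nor a Tauberian theorem.
\end{abstract}

\section{Introduction}\label{s1}

In a river network or a financial system, a large value at one site is often caused by a single large value elsewhere. The recursive max-linear (ML) models of Gissibl and Kl\"uppelberg \cite{GK} describe this mechanism by structural equations on a directed acyclic graph (DAG) $\D=(V,E)$ with $V=\{1,\dots,d\}$. Buck and Kl\"uppelberg \cite{BK} added observation errors $\eps_i\ge1$, which each node passes on to its descendants:
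\begin{equation}\label{model}
 U_i=\Big(\bigvee_{k\in\pa(i)}c_{ki}U_k\vee Z_i\Big)\eps_i,\qquad i\in V.
\end{equation}
The parameter of interest is the ML coefficient matrix, or Kleene star, $\bB$. Its entry $b_{ji}$ is the largest weight of a path from $j$ to $i$. Since $U_i/U_j\ge b_{ji}$, it is natural to estimate $b_{ji}$ from an iid sample $\bU^1,\dots,\bU^n$ by
\begin{equation}\label{minratio}
 \check b_{ji}:=\bigwedge_{\nu=1}^n\frac{U_i^\nu}{U_j^\nu}.
\end{equation}

Sample minima are classical estimators under one-sided errors; see Smith \cite{Smith} for location models and Davis and McCormick \cite{DM} for autoregressions. For ML models without noise, \eqref{minratio} is studied in \cite{GKL} and \cite{Ferry}. Models with two-sided noise are treated in \cite{TBK} and \cite{AFY}. Routh \cite{Routh} obtains Weibull limits for minimum ratios in heavy-tailed models without observation errors. These papers concern other models, and we know of no approach to the limit law of \eqref{minratio} under \eqref{model} other than that of \cite{BK}.

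The main theorem of \cite{BK}, Theorem~5.5 there, states that the centered and scaled $\check b_{ji}$ converge jointly to independent Weibull variables. Most of the work lies in Theorem~3.12 of that paper, which describes the distribution of $U_i/U_j$ near $b_{ji}$. Its proof splits the relevant event into three parts, according to the path that attains the maximum in $U_i$. The leading part is written as an intersection over all competing paths and bounded from both sides. The other two parts are shown to be negligible by separate estimates. Karamata's Tauberian theorem and the characterization of the Fr\'echet domain of attraction then lead to the limit law.

We prove both theorems from the definition of the model. Let $Y$ be the logarithm of $U_i/(b_{ji}U_j)$, and let $T$ be the sum of the logarithmic noise variables along the critical path from $j$ to $i$. Let $W$ be the value that $Y$ takes when this noise is switched off. Then $T$ and $W$ are non-negative and independent, and
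\[
 T\vee W\le Y\le T+W.
\]
Consequently,
\[
 \P(W=0)\,\P(T\le t)\le\P(Y\le t)\le\P(W\le t)\,\P(T\le t),
\]
and the two constants agree in the limit $t\downarrow0$, because distribution functions are right-continuous. No remainder terms arise. The Tauberian theorem is replaced by conditioning on all but one summand of $T$, and the marginal and joint limits are obtained in one step.

The bound $Y\ge T$ and the idea of factoring out the noise on the critical path by independence are due to \cite{BK}. Our contribution is to do this for the ratio itself, through the single variable $W$. We also correct a sign in the scale parameter and cover a configuration that is omitted in the proof of asymptotic independence; see Remark~\ref{compare}. All numbered references to \cite{BK}, and all comments on its statements and proofs, concern the arXiv version of March 2020. We have not compared them with the journal text.

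Section~\ref{s2} fixes the assumptions and records three immediate properties of the model. Section~\ref{s3} contains the comparison of $Y$ with $T$ and $W$ and its consequences, and section~\ref{s4} the limit theorem. The proofs for these two sections are collected in the Appendix.

As for notation, $\vee$ and $\wedge$ stand for maximum and minimum, and an empty maximum is $0$. The parents and the ancestors of $i$ form the sets $\pa(i)$ and $\an(i)$, and $\An(i)=\an(i)\cup\{i\}$. A path $p=[k_0\to\dots\to k_r]$ has length $\zeta(p)=r$ and node set $S_p=\{k_1,\dots,k_r\}$, which omits the initial node. We allow $r=0$. By $f\sim g$ we mean $f/g\to1$. A random variable $X$ has distribution function $F_X$ and quantile function $F_X^\leftarrow(u)=\inf\{x:F_X(x)\ge u\}$.

\section{Preliminaries --- Paths in the noisy model}\label{s2}

\begin{definition}\label{defmodel}
The solution $\bU=(U_1,\dots,U_d)$ of \eqref{model} is a \emph{recursive ML vector with propagating noise} if the following hold. The edge weights $c_{ki}$ are positive. The variables $Z_1,\dots,Z_d,\eps_1,\dots,\eps_d$ are independent and atom-free. Each innovation $Z_i$ has support $[0,\infty)$, and the noise variables $\eps_i$ are copies of a variable $\eps\ge1$.
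\end{definition}

In \cite{BK} the noise is also assumed to be unbounded, which we shall not need. We put $\tilde\eps=\ln\eps$ and $\tilde\eps_k=\ln\eps_k$; these variables are positive almost surely.

Let $P_{ji}$ be the set of paths from $j$ to $i$. The weight $w(p)$ of a path is the product of its edge weights, and $b_{ji}:=\bigvee_{p\in P_{ji}}w(p)$.

\begin{definition}
Let $j\in\an(i)$. A path $p\in P_{ji}$ is \emph{critical} if $w(p)=b_{ji}$, and \emph{generic} if in addition no other path in $P_{ji}$ is critical. The edge weight matrix $\bC$ is \emph{generic} if there is a generic path $p_{ji}\in P_{ji}$ whenever $j\in\an(i)$.
\end{definition}

Substituting \eqref{model} into itself along a topological order gives the path representation (cf.\ \cite[Theorem~2.2]{GK} and \cite[Corollary~3.3]{BK})
\begin{equation}\label{paths}
 U_i=\bigvee_{l\in\An(i)}\ \bigvee_{q\in P_{li}}w(q)\,Z_l\prod_{k\in S_q\cup\{l\}}\eps_k .
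\end{equation}
We also use the following three facts.
\begin{itemize}
\item[(P1)] If $p\in P_{ji}$, then $U_i\ge w(p)\,U_j\prod_{k\in S_p}\eps_k$. Indeed, \eqref{model} gives $U_m\ge c_{km}U_k\eps_m$ for each edge $k\to m$ of $p$.
\item[(P2)] If $p$ starts in $j$, then $U_j$ is a function of $(Z_k,\eps_k)_{k\notin S_p}$. Indeed, $U_j$ involves only the nodes in $\An(j)$, and $\An(j)\cap S_p=\emptyset$ by acyclicity.
\item[(P3)] If $j\ne l$, then $U_j/U_l$ is atom-free. By acyclicity and symmetry we may assume $j\notin\An(l)$. Then $U_j/U_l$ is the product of $\eps_j$ and a positive variable independent of $\eps_j$.
\end{itemize}
Note that \eqref{paths}, (P1) and (P2) are deterministic statements. They remain true when some of the noise variables are replaced by $1$.

\section{Ratios at their left endpoint}\label{s3}

Throughout this section, $\bU$ is as in Definition~\ref{defmodel}. The proofs are given in Appendix~\ref{A}.

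For a critical path $p$ from $j$ to $i$, let $\bU^\circ$ be the solution of \eqref{model} with $\eps_k$ replaced by $1$ for all $k\in S_p$, and with all other inputs unchanged. Define
\[
 Y_p:=\ln\frac{U_i}{b_{ji}U_j},\qquad
 W_p:=\ln\frac{U_i^\circ}{b_{ji}U_j^\circ},\qquad
 T_p:=\sum_{k\in S_p}\tilde\eps_k .
\]

\begin{lemma}\label{sandwich}
The variable $W_p$ is non-negative and independent of $T_p$, and
\[
 T_p\vee W_p\le Y_p\le T_p+W_p .
\]
\end{lemma}

This yields Theorem~3.12 of \cite{BK}, which we state in logarithmic scale, together with a formula for its constant.

\begin{theorem}\label{endpoint}
Suppose that $\P(\eps\le x)>0$ for all $x>1$, and let $p$ be a generic path from $j$ to $i$. Then
\begin{equation}\label{const}
 c^{(ji)}:=\P(W_p=0)\in(0,1)
\end{equation}
and
\[
 \P(Y_p\le t)\sim\P(Y_p=T_p\le t)\sim c^{(ji)}\,\P(T_p\le t),\qquad t\downarrow0 .
\]
\end{theorem}

The condition on $\eps$ is implicit in \cite{BK}. Without it, all three probabilities vanish for small $t$.

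The next lemma says that one observation rarely brings two different ratios close to their endpoints.

\begin{lemma}\label{pair}
Let $p\in P_{ji}$ and $q\in P_{lm}$ be critical paths with $(j,i)\ne(l,m)$. There is a function $h$ with $\lim_{u\downarrow0}h(u)=0$ such that
\[
 \P(Y_p\le s,\ Y_q\le t)\le h(s\vee t)\,\big(\P(T_p\le s)+\P(T_q\le t)\big),\qquad s,t>0 .
\]
\end{lemma}

\section{Limit law of the minimum ratio estimators}\label{s4}

We now add the assumption of regular variation. The proofs are given in Appendix~\ref{B}.

\begin{definition}
A positive random variable $X$ is \emph{regularly varying at zero} with exponent $\alpha>0$, written $X\in RV^0_\alpha$, if $F_X>0$ on $(0,\infty)$ and $F_X(tx)/F_X(t)\to x^\alpha$ as $t\downarrow0$ for every $x>0$. The \emph{Weibull distribution} with shape $\rho>0$ and scale $\sigma>0$ has distribution function $\Psi_{\rho,\sigma}(x)=1-\exp(-(x/\sigma)^\rho)$ for $x>0$.
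\end{definition}

The following fact is classical. In \cite{BK} its first part is deduced from Karamata's Tauberian theorem \cite[Theorem~1.7.1$'$]{BGT}; we derive it from the definition.

\begin{lemma}\label{sums}
Let $\tilde\eps\in RV_\alpha^0$ and let $p$ be a critical path. Then $T_p\in RV^0_{\zeta(p)\alpha}$. Moreover, $F_{T_p}^\leftarrow(1/n)\to0$, and if $t_n\sim xF_{T_p}^\leftarrow(1/n)$ for some $x>0$, then $n\,\P(T_p\le t_n)\to x^{\zeta(p)\alpha}$.
\end{lemma}

We can now state the main theorem of \cite{BK}.

\begin{theorem}\label{main}
Let $\bU^1,\dots,\bU^n$ be iid copies of a recursive ML vector with propagating noise, where $\bC$ is generic and $\tilde\eps\in RV^0_\alpha$. For $j\in\an(i)$ put $\rho_{ji}=\zeta(p_{ji})\alpha$, let $c^{(ji)}\in(0,1)$ be as in \eqref{const}, and let $a_n^{(ji)}\sim F^\leftarrow_{T_{p_{ji}}}(1/n)$. Then, for all $x_{ji}>0$,
\begin{equation}\label{limit}
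 \lim_{n\to\infty}\P\bigg(\frac{\check b_{ji}-b_{ji}}{a_n^{(ji)}b_{ji}}\le x_{ji}\ \text{ for all } i\in V,\ j\in\an(i)\bigg)
 =\prod_{i\in V}\prod_{j\in\an(i)}\Big(1-\exp\big(-c^{(ji)}x_{ji}^{\rho_{ji}}\big)\Big).
\end{equation}
Thus the limits are independent Weibull variables with shapes $\rho_{ji}$ and scales $(c^{(ji)})^{-1/\rho_{ji}}$.
\end{theorem}

The edges of the minimum ML DAG are the generic paths of length one. Keeping only these coordinates gives \cite[Corollary~5.6]{BK}, where all shapes equal $\alpha$.

\begin{example}\label{collider}
Consider the DAG $1\to3\leftarrow2$ with $\P(Z_k\le z)=e^{-1/z}$. Both edges have node set $\{3\}$, so both ratios are governed by the same noise variable $\eps_3$. Nevertheless, $\check b_{13}$ and $\check b_{23}$ are asymptotically independent, because an observation that is good for both requires a near tie between $c_{13}U_1$ and $c_{23}U_2$. As the $1/Z_k$ are standard exponential,
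\[
 c^{(13)}=\P\big(c_{13}\eps_1Z_1\ge c_{23}\eps_2Z_2\vee Z_3\big)
 =\E\Big[\frac{c_{13}\eps_1}{1+c_{13}\eps_1+c_{23}\eps_2}\Big].
\]
\end{example}

\begin{remark}\label{compare}
We depart from \cite[Theorem~5.5]{BK} and its proof in three points.

(a) The scale is printed there as $(c^{(ji)})^{1/\rho_{ji}}$. The exponent has to be negative. Indeed, $Y_p\ge T_p$ and Lemma~\ref{sums} force the scale to be at least $1$, whereas $c^{(ji)}<1$.

(b) The index set $\{b_{ji}>0\}$ used there has to be read without the diagonal, where $\check b_{ii}=b_{ii}=1$.

(c) The proof there asserts that the critical paths of different pairs have different node sets. Example~\ref{collider} shows that this can fail. Lemma~\ref{pair} includes the case of equal node sets.
\end{remark}

\begin{remark}
For an unknown DAG, \cite[Section~4.4]{BK} runs through the pairs $j\ne i$ in decreasing order of $\check b_{ji}$ and inserts the edge $j\to i$ unless it closes a cycle. The estimates of the rejected pairs are set to $0$. The limit \eqref{limit} also holds for this estimator. If $j\notin\An(i)$, then $U_i/U_j\le U_i/Z_j$ with $Z_j$ unbounded and independent of $U_i$, so $\check b_{ji}\to0$ almost surely. If $j\in\an(i)$, then $\check b_{ji}\ge b_{ji}>0$. Hence, almost surely for large $n$, the pairs with $j\in\an(i)$ come first and none of them is rejected.
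\end{remark}

\appendix

\section{Proofs of Section~\ref{s3}}\label{A}

\begin{proof}[Proof of Lemma~\ref{sandwich}]
The vector $\bU^\circ$ does not involve $(\eps_k)_{k\in S_p}$, so $W_p$ is independent of $T_p$. Since $w(p)=b_{ji}$, applying (P1) to $\bU$ and to $\bU^\circ$ gives $Y_p\ge T_p$ and $W_p\ge0$. Each term of \eqref{paths} contains each factor $\eps_k\ge1$ at most once, so
\[
 U_i^\circ\le U_i\le U_i^\circ\prod_{k\in S_p}\eps_k .
\]
By (P2) we have $U_j^\circ=U_j$. Dividing by $b_{ji}U_j$ and taking logarithms gives $W_p\le Y_p\le W_p+T_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{endpoint}]
By Lemma~\ref{sandwich}, $W_p=0$ implies $Y_p=T_p$, and $Y_p\le t$ implies $W_p\vee T_p\le t$. By independence,
\[
 \P(W_p=0)\,\P(T_p\le t)\le\P(Y_p=T_p\le t)\le\P(Y_p\le t)\le\P(W_p\le t)\,\P(T_p\le t).
\]
Here $\P(T_p\le t)>0$ for $t>0$, and $\P(W_p\le t)\to\P(W_p=0)$ as $t\downarrow0$. It remains to prove \eqref{const}.

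The innovation $Z_i$ is unbounded and, by (P2), independent of $U_j$. Since $U_i^\circ\ge Z_i$, we get $\P(W_p>0)\ge\P(Z_i>b_{ji}U_j)>0$. Hence $c^{(ji)}<1$.

As $p$ is generic, there is $\delta>1$ with $\delta^dw(q)\le b_{ji}$ for all $q\in P_{ji}\setminus\{p\}$. The event
\[
 \{\eps_k\le\delta\text{ for all }k\}\cap\{\delta^d\,b_{li}Z_l\le b_{ji}Z_j\text{ for all }l\ne j\}
\]
has positive probability, by independence and because $Z_j$ is unbounded. On this event consider \eqref{paths} for $U_i^\circ$. The term of $p$ equals $b_{ji}Z_j\eps_j$. The term of any other path $q\in P_{li}$ is at most $\delta^dw(q)Z_l\le b_{ji}Z_j$, whether $l=j$ or not. Thus $U_i^\circ=b_{ji}Z_j\eps_j\le b_{ji}U_j^\circ$, which forces $W_p=0$. Hence $c^{(ji)}>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pair}]
The claim is symmetric in $p$ and $q$. It suffices to find a variable $H$, independent of $T_p$, with $0<H\le Y_p\vee Y_q$ almost surely. Indeed, since $T_p\le Y_p$, we then have
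\[
 \P(Y_p\le s,\ Y_q\le t)\le\P(T_p\le s)\,\P(H\le s\vee t),
\]
and we can take $h=F_H$.

If $S_p\ne S_q$, we argue as in \cite{BK}. By symmetry we may assume that there is a node $k\in S_q\setminus S_p$, and we take $H=\tilde\eps_k\le T_q\le Y_q$.

If $S_p=S_q$, then $i=m$, since each path ends in the topologically last element of its node set. Hence $j\ne l$, and we take
\[
 H=|Y_p-Y_q|=\Big|\ln\frac{b_{ji}U_j}{b_{li}U_l}\Big| .
\]
This variable is independent of $T_p$ by (P2), applied to both paths. It is positive almost surely by (P3), and it is at most $Y_p\vee Y_q$ because $Y_p,Y_q\ge0$.
\end{proof}

\section{Proofs of Section~\ref{s4}}\label{B}

\begin{proof}[Proof of Lemma~\ref{sums}]
Write $F=F_{\tilde\eps}$ and $G=F_{T_p}$, and fix $x>0$. Let $R\ge0$ be independent of $\tilde\eps$, with $\P(R<t)>0$ for all $t>0$. Conditioning on $R$ gives
\[
 \frac{\P(\tilde\eps/x+R\le t)}{\P(\tilde\eps+R\le t)}=\frac{\E[F(x(t-R))]}{\E[F(t-R)]}.
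\]
Both integrands vanish unless $0<t-R\le t$. The quotient therefore lies between the infimum and the supremum of $F(xs)/F(s)$ over $0<s\le t$, and it tends to $x^\alpha$ as $t\downarrow0$. Now divide the $\zeta(p)$ summands of $T_p$ by $x$ one at a time, taking for $R$ the current sum of the other summands. Multiplying the resulting quotients gives
\[
 \frac{G(xt)}{G(t)}=\frac{\P(T_p/x\le t)}{\P(T_p\le t)}\to x^{\zeta(p)\alpha},\qquad t\downarrow0 .
\]

The function $G$ is continuous, vanishes at $0$ and is positive on $(0,\infty)$. Hence $u_n=G^\leftarrow(1/n)$, $n\ge2$, satisfies $0<u_n\to0$ and $G(u_n)=1/n$. If $t_n\sim xu_n$ and $0<x'<x<x''$, then for large $n$
\[
 \frac{G(x'u_n)}{G(u_n)}\le nG(t_n)\le\frac{G(x''u_n)}{G(u_n)} .
\]
Let $n\to\infty$, and then $x',x''\to x$.
\end{proof}

The last step is the standard passage from pairwise to joint asymptotic independence (cf.\ \cite[Chapter~5]{Resnick}), which we carry out in full.

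\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal P=\{p_{ji}:i\in V,\ j\in\an(i)\}$. For $p=p_{ji}$ put
\[
 t_{n,p}=\ln\big(1+a_n^{(ji)}x_{ji}\big),\qquad A_{n,p}=\{Y_p\le t_{n,p}\},\qquad \lambda_p=c^{(ji)}x_{ji}^{\rho_{ji}} .
\]
By Lemma~\ref{sums} we have $a_n^{(ji)}\to0$. Hence $t_{n,p}\sim x_{ji}F_{T_p}^\leftarrow(1/n)\to0$, and the same lemma gives $n\,\P(T_p\le t_{n,p})\to x_{ji}^{\rho_{ji}}$. Theorem~\ref{endpoint} and Lemma~\ref{pair} now yield
\[
 n\,\P(A_{n,p})\to\lambda_p
 \qquad\text{and}\qquad
 n\,\P(A_{n,p}\cap A_{n,q})\to0\quad\text{for }p\ne q .
\]
By the Bonferroni inequalities, $n\,\P(\bigcup_{p\in Q}A_{n,p})\to\sum_{p\in Q}\lambda_p$ for every $Q\subseteq\mathcal P$.

Let $N_{n,p}=\{\check b_{ji}>b_{ji}(1+a_n^{(ji)}x_{ji})\}$. This is the event that $A_{n,p}$ occurs for none of the $n$ observations. As the observations are iid,
\[
 \P\Big(\bigcap_{p\in Q}N_{n,p}\Big)=\Big(1-\P\Big(\bigcup_{p\in Q}A_{n,p}\Big)\Big)^n\to\prod_{p\in Q}e^{-\lambda_p}.
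\]
The event in \eqref{limit} is $\bigcap_{p\in\mathcal P}N_{n,p}^{\,c}$. By inclusion and exclusion, its probability tends to
\[
 \sum_{Q\subseteq\mathcal P}(-1)^{|Q|}\prod_{p\in Q}e^{-\lambda_p}=\prod_{p\in\mathcal P}\big(1-e^{-\lambda_p}\big).\qedhere
\]
\end{proof}

\end{document}
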